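\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\rd}{rd}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\nw}{\mathrm{new}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\title[Endomorphisms of superelliptic Jacobians]{A uniform determination of endomorphisms and Hodge groups of superelliptic Jacobians}
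\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a complex polynomial of degree $n\geq3$ without multiple roots, and $J_N^\nw$ the new part of the Jacobian of $Y^N=f(X)$. Suppose that $N$ exceeds a bound which depends on $n$ alone. We prove that $\End(J_N^\nw)=\zz[\zeta_N]$ if and only if no polynomial $f(X)-cf(X')$ with $c\neq0$ has a factor beyond the obvious ones. In that case the Hodge group is the generic one. Hence the Hodge locus of the superelliptic family, isolated points included, is an explicit set which does not depend on $N$.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\cc$ and regard $\bar\qq$ as a subfield of it. Endomorphisms of abelian varieties are taken over $\cc$. An integer $n\geq3$ is fixed, and $r:=n-1$. Unless a subscript says otherwise, the positive constants $C$ and the constants implied by $O(\cdot)$ and $\ll$ depend only on $n$. For $N>n$ we put $E:=\qq(\zeta_N)$ and $\OO:=\zz[\zeta_N]$.

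Let $f\in\cc[X]$ be separable of degree $n$, and $C_{f,N}$ the smooth projective model of $Y^N=f(X)$. The automorphism $Y\mapsto\zeta_NY$ induces an automorphism $\delta_N$ of $J_N:=\Jac(C_{f,N})$. The new part $J_N^\nw$ is the identity component of $\ker\Phi_N(\delta_N)$, where $\Phi_N$ is the cyclotomic polynomial (cf.\ Wang--Xue--Yu \cite{WXY}). It has dimension $r\varphi(N)/2$, and $\OO\subseteq\End(J_N^\nw)$. We ask for which $f$ this inclusion is an equality.

Call $f$ \emph{exceptional} if one of the polynomials
\[
\frac{f(X)-f(X')}{X-X'},\qquad f(X)-cf(X')\quad(c\in\cc\setminus\{0,1\})
\]
is reducible. A factor, together with the equation $Y=c^{1/N}Y'$, defines a correspondence on $C_{f,N}$. Composite polynomials, the binomials $X^n+a$, and the polynomials $Xg(X^m)$ with $m>1$ are exceptional.

\begin{thm}[Main Theorem]\label{thm:main}
There is an integer $N_0(n)$ with the following property. For every $N\geq N_0(n)$ and every separable $f\in\cc[X]$ of degree $n$,
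\[
\End(J_N^\nw)=\zz[\zeta_N]\quad\Longleftrightarrow\quad f\text{ is not exceptional.}
\]
\end{thm}

The bound $N_0(n)$ is independent of the height, the field of definition and the Galois group of $f$. Our proof does not make it effective.

\begin{cor}\label{cor:morse}
Suppose that $f$ has $n-1$ distinct critical values and that their sum is nonzero. For every prime $p\geq N_0(n)$ the Jacobian of $Y^p=f(X)$ is simple, with endomorphism ring $\zz[\zeta_p]$.
\end{cor}

\begin{thm}\label{thm:hodge}
Let $N\geq N_0(n)$. If $f$ is not exceptional, the derived Hodge group of $J_N^\nw$ is the special unitary group of the $E$-space $H_1(J_N^\nw,\qq)$. The Hodge locus of the family $f\mapsto J_N^\nw$ is exactly the set of exceptional polynomials.
\end{thm}

\begin{rem}
For prime powers $N$, Zarhin proved that $\End(J_N^\nw)=\OO$ when $f$ has a large Galois group over a field of definition \cite{Z1,Z2}. Xue and Zarhin computed the Hodge group under further conditions \cite{XZ}, and Xue and Yu listed the possible endomorphism algebras for cubic $f$ \cite{XY}.

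For one fixed $N$, the Hodge locus is governed by the Zilber--Pink conjecture. Its components of positive dimension are studied in \cite{BKU}. Proofs of the full conjecture for Shimura varieties were announced in December 2026 by Alp\"oge with a collaborator and by OpenAI \cite{OAI}; see the introduction of \cite{DO}. For each $N$ the conjecture allows finitely many sporadic components, and it does not identify them. Theorem~\ref{thm:hodge} says that there are none. We do not use the conjecture.

For one fixed $f$, Ulmer's rank formula \cite{Ul} relates $\End_\OO(J_N^\nw)$ to points on the Jacobian of $f(X)=tf(X')$ over $\cc(t^{1/N})$. The stabilization of such points for a fixed abelian variety is treated in \cite{Kum}. The difficulty here is that $f$ may vary with $N$.
\end{rem}

Here is the plan of the proof. Let $f$ be non-exceptional, with normalized roots of height $h$ generating a field of degree $d$. Suppose that $J_N^\nw$ has a nonscalar $\OO$-linear endomorphism, and let $T$ be the size of a smallest one. We prove
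\begin{gather*}
T\leq\big(Nd(h+2)\big)^C,\qquad d\leq C_\epsilon(h+2)^C(NT)^\epsilon,\\
h\leq C\log(NT)+C_\epsilon(NT)^\epsilon/\varphi(N).
\end{gather*}
This follows the Pila--Zannier strategy as used in \cite{HP1,HP2}, but each step has to be uniform while $\dim J_N^\nw$ grows. The three inequalities give $h+\log T\ll\log N$. A second point count, over the characters $k/N$, then gives a contradiction.

Section 2 contains estimates for general abelian varieties. Section 3 applies them to superelliptic Jacobians and proves the statements above. Three arithmetic results, among them a counting theorem which is uniform in the number field, are collected in Section 4.

\section{Heights and endomorphisms of abelian varieties}

In this section abelian varieties are defined over $\bar\qq$, are polarized, and have potentially good reduction everywhere. A rational multiple of a polarization is allowed only in Lemma~\ref{lem:slopes}(ii).

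\begin{sect}\label{ss:heights}
A sum $\sum_v$ runs over the places of a sufficiently large number field $K$, with weights $[K_v:\qq_v]/[K:\qq]$. The Weil height is $h$ and the stable Faltings height is $h_F$. The space $\Lie B$ is normed by the abelian scheme at finite places and by the Riemann form at infinite places. For a subspace $U$ with basis $u_1,\dots,u_c$ put
\[
\Ht(U):=\sum_v\log\|u_1\wedge\dots\wedge u_c\|_v.
\]
Let $g=\dim B$. The covolume of the period lattice is $\vol B=(\LL^g)/g!$, where $\LL$ is a symmetric line bundle giving the polarization. We have
\begin{equation}\label{eq:faltings}
\Ht(\Lie B)=h_F(B)+\tfrac12\log\vol B+O(g).
\end{equation}

We use two inequalities for $h_F$: Bost's $h_F(B)\geq-Cg$ \cite{Bo}, and R\'emond's $h_F(B')+h_F(B/B')\leq h_F(B)$ \cite{Re}. Bost also showed \cite{Bo} that $H^0(B,\LL^m)$, with its canonical lattice and $L^2$-norms, is semistable of slope $-\frac12h_F(B)+\frac14\log h^0(\LL^m)+O(g)$. Therefore
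\begin{equation}\label{eq:bost}
\text{every nonzero quotient of $H^0(B,\LL^m)$ has slope}\geq-\tfrac12h_F(B)-Cg.
\end{equation}
\end{sect}

\begin{lem}\label{lem:slopes}
Let $B$ have dimension $g$.
\begin{enumerate}
\item[(i)] Suppose that all nonzero periods at all infinite places have norm at least $\rho$, where $0<\rho\leq1$. Then every line $U\subseteq\Lie B$ satisfies
\[
\Ht(U)\geq-C\log\big(2+g+|h_F(B)|+\log\vol B+\log\rho^{-1}\big).
\]
\item[(ii)] Suppose that $B$ and its polarization are defined over a field of degree $d$, and that at one infinite place there is a nonzero period of norm at most $w$, where $w\geq1$. Put $\mu=\max(1,\Ht(\Lie B)/g)$. Then some nonzero abelian subvariety $B'$ satisfies $(\vol B')^{1/\dim B'}\ll(dg\mu w)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
At an infinite place a section $\sigma$ of $\LL^m$ is a theta function with $|\theta(z)|\leq\|\sigma\|_\infty e^{\pi m\|z\|^2/2}$.

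(i) Let $t\geq2$ and $m=3t$. Since $\LL^3$ is very ample, the sections of $\LL^m$ realize all $(t-1)$-jets along the formal subgroup tangent to $U$. Filter this quotient of $H^0$ by the order of vanishing. Differentiating $j$ times along $U$ maps the $j$-th graded piece isomorphically to $(U^\vee)^{\otimes j}$, with norm at most $1$ at finite places. At infinite places use Cauchy's estimate on the unit disc, and bound $\|\sigma\|_\infty/\|\sigma\|_2$ by the mean value inequality on a ball of radius $\rho/2$. Then \eqref{eq:bost} gives
\[
-\tfrac12h_F(B)\leq\tfrac{t-1}2\Ht(U)+t\log t+O\big(t+\log\vol B+g\log(2g/\rho)\big).
\]
Take $t=2+\lceil|h_F(B)|+\log\vol B+g\log(2g/\rho)\rceil$.

(ii) Let $\eta$ be smaller than the Seshadri constant of $B$. For large divisible $m$, the sections of $\LL^m$ realize all jets of order $t=\lfloor\eta m\rfloor$ at $0$ \cite[Theorem 5.1.17]{La}. The graded pieces of this quotient map isomorphically to $\operatorname{Sym}^j(\Lie B)^\vee$, integrally at finite places. At infinite places we take orthonormal coordinates and use Hadamard's inequality. So we must bound the coefficient of $z^\beta$, $|\beta|=j$, in a section of $L^2$-norm $1$ vanishing to order $j$. Cauchy's estimate gives $e^{\pi mg/2+o(m)}$.

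At the given place choose a period $\omega$ with $1\leq\|\omega\|\leq2w$, and put it on the first coordinate axis. Write $\beta=(a,\beta')$. The coefficient of $(z_2,\dots,z_g)^{\beta'}$ in $\theta$ is a function of $z_1$ vanishing to order $a$ on $\zz\omega$. Apply Jensen's formula on the disc of radius $M\|\omega\|$, for an integer $M\geq1$. The previous bound gets multiplied by
\[
e^{2\pi mM^2w^2}M^{-a}(M!/M^M)^{2a}\leq e^{2\pi mM^2w^2-(2M-2)a}.
\]
This happens at places of total weight $1/d$. The mean of $a$ over all $|\beta|\leq t$ is $t/(g+1)$. Dividing \eqref{eq:bost} by $m$ and letting $m\to\infty$, we find
\[
0\leq\eta\mu+\frac{\pi g}2+\frac1d\Big(2\pi M^2w^2-\frac{(2M-2)\eta}{g+1}\Big).
\]
The choice $M=1+\lceil d(g+1)\mu\rceil$ gives $\eta\ll(dg\mu w)^2$.

Hence there is a curve $\Gamma\ni0$ with $e:=(\LL\cdot\Gamma)/\operatorname{mult}_0\Gamma\ll(dg\mu w)^2$. We finish by Nakamaye's argument \cite{Na}. Let $B'$ be the subvariety generated by $\Gamma$, of dimension $b$. If $(\LL^b\cdot B')>(be)^b$, some divisor in some $|\LL^m|_{B'}|$ has multiplicity greater than $bme$ at $0$. Its multiplicity at a point $y$ exceeds its generic multiplicity along $y+\Gamma$ by at most $me$: restrict a first nonvanishing invariant derivative to $y+\Gamma$ and compare degrees. Since $B'$ is the sum of $b$ copies of $\Gamma$, the divisor contains $B'$, which is absurd. So $\vol B'\leq(be)^b/b!\leq(3e)^b$.
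\end{proof}

\begin{sect}\label{ss:definite}
Let $L$ be a CM field, with different $\mathfrak d$ and root discriminant $\rd(L)$. An action of $\OO_L$ on $B$ is called \emph{definite} if the Rosati involution induces complex conjugation and some embedding of $L$ does not occur in $\Lie B$. Potentially good reduction is then automatic, since every embedding would occur in the Lie algebra of a nonzero toric part.

The alternating form on $H_1(B,\zz)$ is the trace of a skew-hermitian form $\langle\,,\rangle$ with values in $\mathfrak d^{-1}$. This form is definite at one place, hence anisotropic. Moreover $|\tau\langle x,y\rangle|\leq\|x\|\,\|y\|$ for each embedding $\tau$. Taking the norm of $\langle x,x\rangle$, we see that every nonzero period satisfies
\begin{equation}\label{eq:short}
\|x\|^2\geq\rd(L)^{-1}.
\end{equation}
\end{sect}

\begin{sect}\label{ss:basis}
From now on $A$ has a definite action of $\OO$, the $E$-space $V:=H_1(A,\qq)$ has dimension $r$, and $N$ kills the kernel of the polarization. Thus $\vol A\leq N^{\dim A}$.

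Let $B\subseteq A^r$ be $\OO$-stable and $D=(\vol B)^{1/\dim B}$. As $\zeta_N$ is an isometry, the successive minima of $H_1(B,\zz)$ come in blocks of $\varphi(N)$ equal numbers. By \eqref{eq:short} and Minkowski's second theorem, $H_1(B,\qq)$ has an $E$-basis of periods of norm at most $(ND)^C$.

In particular $V$ has a basis of periods $\omega_1,\dots,\omega_r$ of norm at most $N^C$. The entries of the matrix $(N\langle\omega_i,\omega_j\rangle)$ lie in $\OO$, and all their conjugates are at most $N^C$ in absolute value. Let $\Delta$ be its determinant. For a period $x$, the coordinates of $\Delta x$ in this basis lie in $\OO$, and their conjugates are at most $N^C\|x\|$.
\end{sect}

The next result is a form of the endomorphism estimates of Masser--W\"ustholz and Gaudron--R\'emond \cite{MW,GR}, with an exponent independent of $\dim A$. ``Symmetric'' refers to the Rosati involution.

\begin{prop}\label{prop:endo}
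Suppose that $A$, its polarization and the action are defined over a field of degree $d$. If $\End_\OO(A)\neq\OO$, then there is a symmetric $\phi\in\End_\OO(A)\setminus\OO$ whose eigenvalues have absolute value at most $\big(Nd(2+|h_F(A)|)\big)^C$.
\end{prop}

\begin{proof}
The Galois group acts on $\End_E^0(A)$ through a finite subgroup of $\mathrm{GL}_m(E)$, $m\leq r^2$. An abelian subgroup of it consists of roots of unity in at most $m$ fields of degree at most $m$ over $E$. By Jordan's theorem the whole group has order at most $N^C$. So all $\OO$-stable abelian subvarieties of $A^r$ are defined over one field of degree at most $dN^C$.

Let $B\subseteq A^r$ be the smallest $\OO$-stable abelian subvariety having $\omega=(\omega_1,\dots,\omega_r)$ as a period, and $D=(\vol B)^{1/\dim B}$. Suppose that $B_i\subsetneq B$ is $\OO$-stable. Give $B/B_i$ the quotient metric. The image of $\omega$ is a nonzero period, and Subsection~\ref{ss:heights} gives $\mu\ll1+|h_F(A)|+\log D$ for this quotient.

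Among the nonzero abelian subvarieties of $B/B_i$ minimizing $\vol^{1/\dim}$ there is a largest one, because $\log\vol$ is submodular. It is therefore $\OO$-stable; call it $B_{i+1}/B_i$. Start with $B_0=0$, apply Lemma~\ref{lem:slopes}(ii) at each step, and multiply the volumes. This gives
\[
D\leq\big(Nd(2+|h_F(A)|+\log D)\big)^C.
\]
Hence $D\leq\Theta^C$, where $\Theta:=Nd(2+|h_F(A)|)$.

The basis $(\omega_i)$ identifies $V^r$ with $\End_E(V)$, and $\omega$ with the identity. The commutant of $\End^0_E(A)$ is an $E$-stable Hodge substructure containing $\omega$, so it contains $H_1(B,\qq)$. On the other hand, $H_1(B,\rr)$ contains the complex structure of $A$. Thus $\End_E^0(A)$ is the commutant of $H_1(B,\qq)$.

By Subsection~\ref{ss:basis}, this commutant is defined by linear equations over $\OO$ whose coefficients have conjugates at most $\Theta^C$. Cramer's rule gives a nonscalar integral solution of the same size. After multiplication by $\Delta$ it is an endomorphism $X$ of $A$ of operator norm at most $\Theta^C$. One of $N(X+X^\dagger)$ and $N(\zeta_NX+(\zeta_NX)^\dagger)$ is nonscalar.
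\end{proof}

\begin{sect}\label{ss:integral}
We recall an integrality theorem. For a proper semistable scheme over a $p$-adic ring of integers with torsion-free log de Rham cohomology, the lattice $H^i_{\log\mathrm{dR}}$ is a functor of the Galois module $H^i_{\text{\'et}}(\,\cdot\,,\zz_p)$, compatibly with the de Rham comparison \cite[Theorem 8.7]{CK}. This applies to abelian schemes and to semistable curves.

Hodge classes on abelian varieties are absolutely Hodge \cite{De1} and respect the $p$-adic comparison \cite{Bl}. So a morphism of integral Hodge structures $H_m(B,\zz)\to H_m(B',\zz)$ has a de Rham realization over $\bar\qq$, and this realization has norm at most $1$ at every finite place.
\end{sect}

Let $[L:\qq]=2e$ and $\ell:=\log(2e\rd(L))$. If $B$ has a definite $\OO_L$-action and $\bar\tau$ does not occur in $\Lie B$, put
\[
\kappa(B,\tau):=\Ht\big((\Lie B)_\tau\big)-\frac{\log\vol B}{2e}.
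\]
For CM varieties these are, up to $O(\ell)$, the partial heights of Colmez and Yuan--Zhang \cite{Co,YZ}. Comparisons of the following kind also underlie \cite{PST}.

\begin{lem}\label{lem:compare}
Let $(B_i)$ and $(B_j')$ be finite families of such varieties, of total $L$-rank $m\leq r$. If $\bigoplus\Lie B_i\cong\bigoplus\Lie B'_j$ as representations of $L$, then
\[
\sum\kappa(B_i,\tau)=\sum\kappa(B'_j,\tau)+O(\ell).
\]
\end{lem}

\begin{proof}
Let $m_i$ be the rank of $B_i$. Put
\[
\Lambda=\bigotimes\nolimits_\zz H_1(B_i,\zz)^{\otimes m_i},\qquad D=\bigotimes\nolimits_{\OO_L}\det\nolimits_{\OO_L}H_1(B_i,\zz),
\]
and define $\Lambda',D'$ likewise. There is a natural map $\Lambda\to D$. Transposing the natural map for the dual lattices gives $\mathfrak d^{m-1}D'\to\Lambda'$. By Minkowski's theorem there is an $\OO_L$-linear map $\jmath:D\to\mathfrak d^{m-1}D'$ with $\log[D':\jmath D]\ll e\ell$. It respects the Hodge types. So the composite $u:\Lambda\to\Lambda'$ is a morphism of integral Hodge structures, and Subsection~\ref{ss:integral} applies by the K\"unneth formula.

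The map $u$ carries the line $\bigotimes\det H_1^{\mathrm{dR}}(B_i)_\tau$ onto the corresponding line for the $B'_j$. On this line $u^\dagger u$ acts by $\tau(c)$ for some $c\in L$. This identity is algebraic, so it persists under conjugation. The mean over the infinite places of the logarithm of the norm of $u$ on the line is therefore
\[
\frac1{2e}\log\frac{\vol(\jmath D)}{\vol D}+O(1)=\frac1{2e}\Big(\sum\log\vol B'_j-\sum\log\vol B_i\Big)+O(\ell).
\]
The $\tau$-idempotent has denominator $\tau(\mathfrak d)$. So $H_1^{\mathrm{dR}}(B_i)_\tau$ and $(\Lie B_i)_\tau$ have the same height up to $O(\ell)$. This gives $\sum\kappa(B_j',\tau)\leq\sum\kappa(B_i,\tau)+O(\ell)$, and we conclude by symmetry.
\end{proof}

\begin{prop}\label{prop:definite}
Let $\phi\in\End_\OO(A)$ be symmetric, with eigenvalues of absolute value at most $T$, where $T\geq2$. Suppose that a common eigenspace of $E$ and $\phi$ in $H_1(A,\cc)$ maps isomorphically onto $U\subseteq\Lie A$. Then for every $\epsilon>0$,
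\[
\Ht(U)\leq C\log(NT)+C_\epsilon(NT)^\epsilon/\varphi(N).
\]
\end{prop}

\begin{proof}
The algebra $R=E[\phi]$ is a product of CM fields. Let $P$ be the minimal polynomial of $\phi$ over $E$. Then $P'(\phi)\OO_R\subseteq\OO[\phi]$, and the eigenvalues of $P'(\phi)$ are at most $(2T)^r$. The sublattice $P'(\phi)\OO_RH_1(A,\zz)$ defines an isogeny to $A$ from a product indexed by the factors of $R$. We pull back the polarization.

Then $U=(\Lie B)_\tau$ for one factor $B$, with field $L$, and $\bar\tau$ does not occur in $\Lie B$. Both $\ell$ and $(\log\vol B)/e$ are $O(\log NT)$. The height of $U$ in $\Lie A$ is at most its height in $\Lie B$. So it suffices to bound $\kappa(B,\tau)$. By Lemma~\ref{lem:compare}, it is enough to bound $\kappa(\Phi,\tau):=\kappa(A_\Phi,\tau)$, where $\Phi\ni\tau$ is a CM type and $A_\Phi=\cc^\Phi/\OO_L$.

We first get a lower bound. By transference, the ring of integers of the real subfield of $L$ has covering radius $e^{O(\ell)}$. So it has elements of that size with any prescribed signs. Multiplying them by $\zeta_N-\zeta_N^{-1}$, we obtain polarizations with $\log\vol A_\Phi\ll e\ell$. Put $H=2+\max_\Phi|h_F(A_\Phi)|$. Lemma~\ref{lem:slopes}(i) and \eqref{eq:short} give
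\begin{equation}\label{eq:lower}
\kappa(\Phi,\tau)\geq-C(\ell+\log H).
\end{equation}

By \eqref{eq:faltings}, $\sum_{\tau\in\Phi}\kappa(\Phi,\tau)=h_F(A_\Phi)+O(e\ell)$. Let $\Phi'$ be the type with $\Phi\cap\Phi'=\{\tau\}$. Up to $O(\ell)$, the sum $\kappa(\Phi,\tau)+\kappa(\Phi',\tau)$ is independent of $\Phi$ by Lemma~\ref{lem:compare}, and of $\tau$ by Galois conjugation. Averaging gives
\begin{equation}\label{eq:nearby}
\kappa(\Phi,\tau)+\kappa(\Phi',\tau)=2a+O(\ell),\qquad a:=\frac1{2^ee}\sum_\Phi h_F(A_\Phi).
\end{equation}
Write $a^+=\max(a,0)$. From \eqref{eq:lower} and \eqref{eq:nearby} we get $\kappa(\Phi,\tau)\leq C(a^++\ell+\log H)$. Summing over $\tau$ gives $H\ll e(a^++\ell+\log H)$. Hence $\log H\ll a^++\ell$, and $\kappa(\Phi,\tau)\leq C(a^++\ell)$.

Finally, the averaged Colmez formula \cite{AGHM,YZ} and the functional equation give $2ea=(L'/L)(1,\chi)+O(e\ell)$, where $\chi$ is the quadratic character of $L$ over its real subfield. Now apply Lemma~\ref{lem:L}.
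\end{proof}

\section{Superelliptic Jacobians}

\begin{sect}\label{ss:setup}
After an affine substitution and a scaling, $f=\prod(X-\alpha_i)$ with $\alpha$ in
\[
\MM:=\{\alpha\in\mathbb A^n\mid\alpha_1=0,\ \alpha_2=1,\ \alpha_i\neq\alpha_j\text{ for }i\neq j\}.
\]
The non-exceptional points form a constructible subset $\MM^\circ$ defined over $\qq$. Put $A:=J_N^\nw$, with the polarization induced from $J_N$. The projector onto $A$ has denominator $N$, so $N$ kills the kernel of this polarization (cf.\ \cite[Section 3]{WXY}).

For a reduced fraction $s=k/N\in(0,1)$ write $f^{-s}=Y^{-k}$. Let $H_s\subset H^1_{\mathrm{dR}}(C_{f,N})$ be the eigenspace with basis $x^jf^{-s}dx$, $0\leq j<r$. Its holomorphic part $F_s$ is spanned by the first $\lfloor ns\rfloor$ of these classes. The sum of the $H_s$ is $H^1_{\mathrm{dR}}(A)$, and $H_s$ is dual to $H_{1-s}$. Since $F_{1/N}=0$, the variety $A$ is as in Subsection~\ref{ss:basis}.

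The space $H_s$ is also spanned by the classes $\eta_i=f^{-s}dx/(x-\alpha_i)$, with the single relation $\sum\eta_i=0$. Put $\omega=f^{-s}dx$. A direct computation gives
\begin{equation}\label{eq:GM}
\begin{gathered}
\nabla\eta_i=-s\sum_{j\neq i}(\eta_i-\eta_j)\,d\log(\alpha_i-\alpha_j),\\
(1-ns)\omega=s\sum\alpha_i\eta_i,\qquad\nabla\omega=s\sum\eta_i\,d\alpha_i.
\end{gathered}
\end{equation}
Thus $\nabla=d+s\Omega$, where $\Omega$ has logarithmic poles on the compactification $\overline M_{0,n+1}$ of $\MM$. The residues of $\Omega$ have rational eigenvalues by the monodromy theorem.

Fix a compact interval $I\subset(\frac1n,\frac1{n-1})$ of positive length, on which no two eigenvalues of a residue of $s\Omega$ differ by a nonzero integer. For $s\in I$ we have $F_s=\cc\omega$, and the flat hermitian form on $H_s$ has signature $(r-1,1)$. Also $js\notin\zz$ for $1\leq j\leq n$. From now on $N$ is large in terms of $n$. In particular $I$ contains $\gg\varphi(N)$ reduced fractions $k/N$, and Lemma~\ref{lem:mult} holds.
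\end{sect}

\begin{sect}\label{ss:converse}
Away from the critical values, write $f_*\cc=\cc\oplus\FF$. The factors of $f(X)-cf(X')$ correspond to a basis of $\Hom(f_*\cc,[c]^*f_*\cc)$, where $[c]$ is multiplication by $c$. So $f$ is non-exceptional if and only if $\FF$ is irreducible and $[c]^*\FF\not\cong\FF$ for all $c\neq1$.

Suppose that $f$ is exceptional. We show that $\End(A)\neq\OO$. Extending local systems over the critical values by direct image, we have $H_s=H^1(\mathbb G_m,\FF\otimes t^{-s})$. A nonzero summand of $\FF$ contributes a subspace whose dimension is its total drop of rank at the critical values. This drop is positive, since otherwise the summand would be a local system on $\mathbb A^1$, hence trivial. So if $\FF$ is reducible, a projector acts on $H_s$ as a nonscalar.

If $\FF$ is irreducible and $[c]^*\FF\cong\FF$ with $c\neq1$, then $c$ permutes the critical values and has finite order $q$. Hence $\FF$ descends along $t\mapsto t^q$. The resulting automorphism of $H_s$ has $q$ eigenspaces, each of dimension $r/q$ by the same count. In both cases the nonscalar operator is a linear combination of the correspondences from the introduction, as required.
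\end{sect}

Let $\Bbbk$ be a field containing the coefficients of $f$ which can be embedded in $\cc$. Regard $s$ as a variable, and let $M$ be the quotient of $\Bbbk(s)[x,1/f]f^{-s}dx$ by the exact forms. It has the $\Bbbk(s)$-basis $x^j\omega$, $0\leq j<r$. It carries the semilinear automorphism
\[
S:\ g(s,x)\,\omega\longmapsto g(s-1,x)\,f\,\omega.
\]

\begin{lem}\label{lem:mellin}
If $f$ is not exceptional and $q\geq1$, then $M$ has no nonzero proper subspace stable under $S^q$.
\end{lem}

\begin{proof}
We use the algebraic Mellin transform \cite{LS}, and may take $\Bbbk=\cc$. The same quotient formed over $\cc[s]$ is the direct image $D$-module of $f$ on $\mathbb G_m$. Here $t$ acts by $S$, and $t\partial_t$ acts by $s$ up to an integer shift. Restricting the operators to $S^{\pm q}$ and $s$ gives the direct image under $f^q$. This module is regular. It is the middle extension of $\pi_*\cc\oplus\pi_*\FF$, where $\pi(t)=t^q$.

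The first summand is $\cc[s]$-torsion. The second is simple by Mackey's criterion and Subsection~\ref{ss:converse}. So the module becomes simple after tensoring with $\cc(s)$.
\end{proof}

\begin{lem}\label{lem:lie}
Let $\g\subseteq\End_E(H^1(A,\qq))$ be a semisimple Lie algebra over $\qq$ which preserves the polarization and is normalized by the Hodge cocharacter. If $\g_\cc$ acts irreducibly on some $H_s$, then $\g_\cc=\prod_{s<1/2}\mathfrak{sl}(H_s)$.
\end{lem}

\begin{proof}
The argument is of the kind used in \cite{XZ}. Galois conjugation permutes the $H_s$ transitively, so all are irreducible. Take $s\in I$, and grade the image of $\g_\cc$ in $\End(H_s)$ by Hodge type. The subspace $F_s+\g_{-1}F_s$ is stable, so $\g_{-1}=\Hom(F_s,F_s^\perp)$. Dually, $\g_1=\Hom(F_s^\perp,F_s)$. These two spaces generate $\mathfrak{sl}(H_s)$. So $\g_\cc$ maps onto every $\mathfrak{sl}(H_s)$.

Suppose that the maps for $k/N$ and $k'/N$ have the same kernel. Then so do the maps for $uk/N$ and $uk'/N$, for all units $u$ modulo $N$. The Hodge cocharacter acts trivially on $\mathfrak{sl}(H_s)$ exactly when $s$ is within $1/n$ of an integer. Lemma~\ref{lem:mult} gives $k'\equiv\pm k$. Thus the $\mathfrak{sl}(H_s)$ with $s<1/2$ are distinct simple factors of $\g_\cc$.
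\end{proof}

\begin{lem}\label{lem:AS}
Let $s_1,\dots,s_b\in I$ be distinct reduced fractions with denominator $N$. Trivialize the $H_{s_i}$ by flat sections along a nonconstant real analytic arc in $\MM^\circ(\cc)$. Then any algebraic subset of $\prod\pp(H_{s_i})$ which contains $(F_{s_i})_i$ along the whole arc has codimension less than $n-2$.
\end{lem}

\begin{proof}
Let $W$ be the smooth locus of the Zariski closure of the arc. We first show that its connected monodromy group acts irreducibly on the $H_s$. Suppose not. Choose a smooth curve with a nonconstant map to $W$, whose generic point is non-exceptional, and along which the $H_{k/N}$ are reducible. Let $\Bbbk$ be its function field and $\partial\neq0$ a derivation of $\Bbbk$ over $\cc$.

For each rational $s\in I$, Deligne's theorem \cite[Proposition 1.13]{De2} gives a decomposition of variations of Hodge structure
\begin{equation}\label{eq:deligne}
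H_s=\bigoplus W_i\otimes M_i,
\end{equation}
with the $W_i$ irreducible and pairwise nonisomorphic, and the $M_i$ constant. So the line $F_s$ lies in an irreducible local subsystem. Put $v=\sum\alpha_i\eta_i$. Then $v\wedge\partial v\wedge\dots\wedge\partial^{r-1}v$ vanishes for all reduced $k/N\in I$. By \eqref{eq:GM} it is a polynomial in $s$ of degree less than $n^2$, so it vanishes identically. Thus $M$ is a reducible $\partial$-module over $\Bbbk(s)$.

The shift $S$ commutes with $\partial$, so it permutes the isotypic components of the socle of $M$. By Lemma~\ref{lem:mellin}, $M$ is a direct sum of at least two copies of one $\partial$-module. Specialize at a rational $s\in I$, avoiding finitely many values. Then every $M_i$ in \eqref{eq:deligne} has dimension at least $2$. Since $\dim F_s=1$, the $W_i$ which contributes to $F_s$ has a single Hodge type. So $F_s$ is flat. By \eqref{eq:GM}, $\partial\alpha$ is then a combination of $\alpha$ and $(1,\dots,1)$. As $\alpha_1=0$ and $\alpha_2=1$, we get $\partial\alpha=0$, a contradiction.

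The connected monodromy group of $W$ is semisimple and is normalized by the Hodge cocharacter \cite{An}. By Lemma~\ref{lem:lie}, the compact dual $\check D$ of its domain maps onto $\prod\pp(H_{s_i})$, and pulling back preserves codimension. The Ax--Schanuel theorem \cite[Theorem 1.1]{BT} says the following. If an algebraic subvariety of $W\times\check D$ meets the graph of the period map in a component of larger than expected dimension, then this component projects into a proper algebraic subset of $W$. A subset of codimension at least $n-2\geq\dim W$ would give such a component containing a piece of the arc. This is impossible, since every piece of the arc is Zariski dense in $W$.
\end{proof}

\begin{sect}\label{ss:Z}
For polynomials $P,Q$ consider
\[
Z(P,Q;s):=\int_\cc P\,\bar Q\,|f|^{-2s}\,d^2x.
\]
Outside a large disc we expand the integrand at $\infty$ and integrate term by term, by analytic continuation in $s$. The integral over the disc also continues meromorphically. So $Z(P,Q;s)$ is meromorphic on $\cc$.

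For rational $s\in I$, it is the hermitian product of $P\omega$ and $Q\omega$, up to a nonzero constant. Indeed, subtract from $P\omega$ the differential of a cut-off primitive at $\infty$ and apply Stokes' theorem. The boundary term is a sum of nonzero powers of the radius. By continuity, $Z$ is a flat hermitian form for all $s\in I$.

By the choice of $I$, near each boundary point of $\overline M_{0,n+1}$ the connection has a fundamental solution $G(s,z)\prod z_i^{-sR_i}$. Here $G$ is holomorphic in $(s,z)$, and the $R_i$ have real eigenvalues. Covering $\MM(\cc)$ by finitely many sectors, we see that the functions $Z(x^j,1;s)$ of $(s,\alpha)\in I\times\MM(\cc)$ are definable in $\rr_{\mathrm{an},\exp}$.
\end{sect}

\begin{lem}\label{lem:indep}
If $f$ is not exceptional, then the functions $Z(x^j,1;s)$, $0\leq j<r$, are linearly independent over the field of algebraic functions of $s$.
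\end{lem}

\begin{proof}
The field $\cc(s)$ is algebraically closed in the field of meromorphic functions on $\cc$. So it suffices to exclude an identity $Z(P,1;s)=0$ with $0\neq P\in\cc[s,x]$ and $\deg_xP<r$.

Put $s_m=\frac1n-m$, and choose the branch $f^{1/n}=x+\cdots$ at $\infty$. For $\xi\in M$ and large $m$, let $R_m(\xi)$ be the residue at $\infty$ of $\xi$ specialized at $s_m$. Then $R_m(S\xi)=R_{m+1}(\xi)$.

Write $Pf^{-s}=\sum a_l(s)x^{l-ns}$ and $f^{-s}=\sum b_l(s)x^{l-ns}$ near $\infty$. For real $s$, the part of $Z(P,1;s)$ outside the disc of radius $\rho$ is
\[
\pi\sum_la_l(s)\overline{b_l(s)}\,\frac{\rho^{2(l+1-ns)}}{ns-l-1}.
\]
The remaining part is holomorphic for $\operatorname{Re}s<1$. Taking the residue at $s_m$, we get $R_m(P\omega)\overline{R_m(\omega)}=0$ for all large $m$.

By van der Waerden's theorem there are $\xi\in\{P\omega,\omega\}$ and $q\geq1$ such that $R_m$ kills $\xi,S^q\xi,\dots,S^{(r-1)q}\xi$ for infinitely many $m$. These vectors form a basis of $M$ by Lemma~\ref{lem:mellin}. So for some large $m$ we have $R_m(x^j\omega)=0$ for all $j<r$. The exact forms $d(x^lf^{1-s_m})$ extend this to all $j\geq0$. Then the expansion of $f^{m-1/n}$ at $\infty$ is a polynomial, which is impossible for separable $f$.
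\end{proof}

Now let $\alpha\in\MM(\bar\qq)$ and put $h:=h(\alpha)$. At a finite place we norm $H^1_{\mathrm{dR}}(C_{f,N})$ by the lattice $\mathbb H^1(\mathcal C,\OO_{\mathcal C}\to\omega_{\mathcal C})$ of a semistable model $\mathcal C$. At an infinite place we use the Hodge norm.

\begin{lem}\label{lem:norms}
For each reduced $s=k/N$, the norm of $H_s$ at $v$ and the maximum norm in the basis $x^j\omega$ differ by a factor at most $e^{c_v}$, where $\sum_vc_v\ll h+\log N$. Consequently $|h_F(A)|\ll N(h+\log N)$.
\end{lem}

\begin{proof}
It suffices to bound the norms of the classes $x^j\omega$ from above, for all $s$. Indeed, the cup product has norm $O(1)$ at infinite places and at most $1$ at finite places. So its matrix between $H_s$ and $H_{1-s}$ has height $O(h+\log N)$, and so has the inverse matrix. This gives the opposite inequalities.

At a given place we may rescale $x$ so that all $|\alpha_i|\leq1$, at an admissible cost. Put $\delta=\min|\alpha_i-\alpha_j|$. There is a polynomial $Q$ of degree less than $n$ such that
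\[
x^j\omega-d(Qf^{-s})=Rf^{-s}\,dx/x
\]
with $R$ regular at $\infty$. The coefficients of $Q$ are polynomials of bounded degree in the $\alpha_i$, with rational coefficients of height $O(\log N)$.

At an infinite place, multiply $Qf^{-s}$ by a cut-off function supported near $\infty$. We obtain a smooth representative of $x^j\omega$ with $L^2$-norm at most $(N/\delta)^C$. The harmonic representative has no larger norm.

At a finite place choose $\mathcal C$ dominating the standard model of $\pp^1$. Each component of its special fibre lies over the Gauss norm $|\cdot|_D$ of a disc $D$, and there $dx$ has norm at most the radius $\rho_D$. So along this component
\begin{equation}\label{eq:gauss}
\|Pf^{-s}dx\|\leq|P|_D\,\rho_D\,|f|_D^{-s}.
\end{equation}
Cover $\mathcal C$ by the preimages of $\{|x|\leq1\}$ and $\{|x|\geq1,\ |f|=|x|^n\}$. Our class is represented by the \v Cech cocycle $(x^j\omega,\ Rf^{-s}dx/x,\ Qf^{-s})$. By \eqref{eq:gauss} the first entry has norm at most $\delta^{-n}$. The other two entries become integral after multiplication by a positive integer at most $N^C$ which does not depend on $v$. Summing over $v$ proves the first assertion.

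The integral holomorphic forms on $\mathcal C$ are the N\'eron differentials of $J_N$, and the projectors onto the $H_s$ have denominator $N$. So $\Ht(\Lie A)\leq CN(h+\log N)$. The second assertion follows from \eqref{eq:faltings} and Bost's lower bound.
\end{proof}

In the next two propositions, $\alpha\in\MM^\circ(\bar\qq)$. We are given a symmetric $\phi\in\End_\OO(A)\setminus\OO$ with eigenvalues of absolute value at most $T$, where $T\geq2$. It acts on each $H_s$ as a nonscalar operator with pairwise orthogonal eigenspaces. The first proposition uses a semipositive form in the way that the Betti form is used in \cite{DGH}.

\begin{prop}\label{prop:height}
We have $h\leq C\log(NT)+C_\epsilon(NT)^\epsilon/\varphi(N)$.
\end{prop}

\begin{proof}
\emph{Step 1: explicit heights.} For $s\in I$ identify $F_{1-s}$ with the space $\PP$ of polynomials of degree at most $n-3$. Then $\PP^\vee=H_s/F_s$ is an eigenspace of $\Lie A$. With $\rho_{ij}=|\alpha_i-\alpha_j|_v$, define
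\[
|P|_{s,v}:=\max_{i\neq j,\ l\geq0}\ \Big|\frac{P^{(l)}(\alpha_i)}{l!}\Big|_v\,\rho_{ij}^{\,l+1}\prod_{m=1}^n\max(\rho_{ij},\rho_{im})^{s-1}.
\]

At a finite place, $\|Pf^{s-1}dx\|\leq|P|_{s,v}$. To see this, consider the right side of \eqref{eq:gauss} for the exponent $1-s$. It increases when a disc containing no root is enlarged. For discs centred at $\alpha_i$, its logarithm is convex in $\log\rho_D$ between consecutive values $\rho_{ij}$, and tends to $-\infty$ at both ends. So its maximum is attained at some $\rho_D=\rho_{ij}$.

At an infinite place, $\int|P|^2|f|^{2s-2}\asymp|P|_{s,v}^2$, uniformly in $\alpha$ and $s\in I$. For the lower bound, integrate over the disc of radius $\rho_{ij}$ about $\alpha_i$. For the upper bound, note that $|f|\asymp\prod_m\max(|x-\alpha_i|,\rho_{im})$ on the set where $\alpha_i$ is the nearest root. Summing over dyadic annuli gives geometric series with exponents $l+1-j(1-s)$, $1\leq j\leq n$. These exponents are bounded away from $0$, positive for $j=1$ and negative for $j=n$. So the series are dominated by their terms at the radii $\rho_{ij}$.

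Norm the determinant of a subspace of $\PP$ by the largest minor of the weighted linear forms defining $|\cdot|_{s,v}$. For $U\subseteq\PP^\vee$ this gives a norm on $\det U=\det U^\perp\otimes(\det\PP)^{-1}$, and hence a height $\Ht_s(\alpha,U)$. The comparisons above and the formula for $|\cdot|_{s,v}$ give
\begin{equation}\label{eq:explicit}
\begin{gathered}
\Ht_{k/N}(\alpha,U)\leq\Ht(U)+C\log N,\\
|\Ht_s(\alpha,U)-\Ht_{s'}(\alpha,U)|\ll|s-s'|\,(h+1).
\end{gathered}
\end{equation}

\emph{Step 2: an inequality independent of $N$.} Fix distinct reduced fractions $s_1,\dots,s_n\in I$ with a common large denominator depending only on $n$. We claim that
\begin{equation}\label{eq:big}
h(\alpha)\leq C\sum_i\Ht_{s_i}(\alpha,U_i)^++C
\end{equation}
for all $\alpha\in\MM^\circ(\bar\qq)$ and all nonzero subspaces $U_i\subseteq\PP^\vee$. Here $x^+=\max(x,0)$. Let $W$ be an irreducible subvariety of positive dimension in the product of $\MM$ with $n$ Grassmannians, whose generic point lies over $\MM^\circ$. By Noetherian induction, it suffices to prove \eqref{eq:big} on a dense open subset of each such $W$.

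Choose rational frames $u_i$ of $\det U_i$. The function $\lambda_v=\sum\log\|u_i\|_{s_i,v}$ is built from finitely many $\log|G|_v$, $G\in\bar\qq(W)^\times$, by maxima and rational linear combinations. So it is a Weil function of a $\qq$-divisor $D$ on a smooth projective model of $W$, and $\sum\Ht_{s_i}$ is a height for $D$. It is enough to prove that $D$ is big.

Over $\cc$, let $\psi=\sum\log\|u_i\|$ be formed with the Hodge norms. By Step 1, $\psi=\lambda_\infty+O(1)$. We compute the Levi form of one summand. Choose a flat orthonormal basis $e_0,\dots,e_{r-1}$ of $H_s$, with $e_0$ negative, such that $F_s=\cc e_0$ and $U$ is spanned by $e_1,\dots,e_c$ at the given point. Nearby, $F_s$ is spanned by $e_0+\sum z_je_j$, and $U$ by the classes of $e_j+\sum_{l>c}w_{jl}e_l$, $1\leq j\leq c$. The wedge $u$ of these classes satisfies
\[
\log\|u\|^2=\sum|w_{jl}|^2+\sum_{j\leq c}|z_j|^2+\text{higher order terms}.
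\]
The lift $\tilde U\subseteq F_s^\perp$ of $U$ is spanned, to first order, by the vectors $e_j+\sum w_{jl}e_l+\bar z_je_0$. Hence $\psi$ is plurisubharmonic. The kernel of its Levi form is the kernel of the differential of the real analytic map $\beta=(\tilde U_i)_i$.

Suppose that this kernel is nonzero throughout an open set. By the constant rank theorem, $\beta$ is constant on a nonconstant real analytic arc over $\MM^\circ$. Since $\alpha$ and $\beta$ determine the point, $\alpha$ varies along the arc. But each $F_{s_i}$ stays in a fixed hyperplane, being orthogonal to $\tilde U_i$. This contradicts Lemma~\ref{lem:AS}.

So $\psi$ defines a closed positive current in the class of $D$ which is smooth and strictly positive on some open set. Thus $D$ is big \cite[Theorem 1.2]{Bou}, and \eqref{eq:big} follows.

\emph{Step 3.} By \eqref{eq:explicit}, the inequality \eqref{eq:big} survives, with a larger constant, when each $s_i$ moves in a fixed small neighbourhood. For large $N$ we may therefore take each $s_i$ to be a reduced fraction with denominator $N$. Let $U_i$ be the image in $H_{s_i}/F_{s_i}$ of an eigenspace of $\phi$ which does not contain the $\phi$-stable line $F_{s_i}$. Proposition~\ref{prop:definite} applies to $U_i$. We conclude by \eqref{eq:explicit} and \eqref{eq:big}.
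\end{proof}

\begin{prop}\label{prop:degree}
The degree $d=[\qq(\alpha):\qq]$ satisfies $d\leq C_\epsilon(h+2)^{n^2}(NT)^\epsilon$.
\end{prop}

\begin{proof}
Every conjugate of $\alpha$ lies in $\MM^\circ$ and carries a conjugate of $\phi$. Half of the conjugates satisfy $\big|\log|\alpha_i-\alpha_l|\big|\ll h+1$ for all $i\neq l$. So $\gg d(h+2)^{-n^2}$ of them lie in one convex set
\[
\mathcal B=\{\alpha\mid|u_{il}|<\tfrac12\text{ for all }i\neq l\},\qquad u_{il}:=\frac{\alpha_i-\alpha_l}{\alpha_i^0-\alpha_l^0}-1.
\]
We identify the homology groups over $\mathcal B$. The disc $\alpha^0+t(\alpha-\alpha^0)$, $|t|<2$, lies in $\MM$. By the Schwarz lemma for the Siegel space, the Hodge norms at $\alpha$ and $\alpha^0$ differ by a bounded factor. Take the basis of Subsection~\ref{ss:basis} at $\alpha^0$. In it, the matrix $\Psi$ of each of our conjugates of $\phi$ has entries in $E$ and height $O(\log NT)$.

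Put $b=3n$. By averaging over $b$-tuples, there are distinct units $a_1,\dots,a_b$ modulo $N$ such that a proportion $\theta\gg1$ of all units $k$ satisfy $ka_i/N\in I+\zz$ for every $i$. Attach to each conjugate the point $y=(\Psi^{(a_1)},\dots,\Psi^{(a_b)})$, where $\Psi^{(a)}$ is the transpose of the image of $\Psi$ under $\zeta_N\mapsto\zeta_N^a$. For a proportion $\theta$ of the embeddings of $E$, the image of $y$ is then the tuple of matrices of $\phi$ on $H_{s_1},\dots,H_{s_b}$ in flat bases, with distinct $s_i\in I$.

For $\alpha\in\mathcal B\cap\MM^\circ$, let $\ZZ_{\lambda,\alpha}$ be the set of $b$-tuples of nonscalar matrices having $F_{s_1},\dots,F_{s_b}$ as respective eigenlines. For other $\alpha$ let it be empty. The parameter $\lambda$ consists of $\alpha^0$, the $s_i$, and bases of the $H_{s_i}$ at $\alpha^0$. By \eqref{eq:GM}, transport from $\alpha^0$ to $\alpha$ is one fixed holomorphic function of $s$ and the $u_{il}$, defined for $|u_{il}|<1$. So $\ZZ$ is a definable family which does not depend on $N$.

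We check that the parameters which occur are admissible in the sense of Subsection~\ref{ss:count}. Let $V$ be an irreducible variety of tuples of matrices, and suppose that $X_q(\lambda,V)$ is infinite. Then it contains a real analytic arc. The eigenlines of a nonscalar matrix form a set of dimension at most $r-2$. So the tuples of lines which are eigenlines for a $q$-dimensional set of nonscalar tuples in $V$ form a constructible set of codimension at least $b-(\dim V-q)$. Lemma~\ref{lem:AS} gives
\[
\dim V-q>b-(n-2)>\dim_\rr\MM(\cc),
\]
as required. By Theorem~\ref{thm:count}, $\mathcal B$ contains at most $C_\epsilon(NT)^\epsilon$ conjugates of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:hodge}]
Exceptional polynomials were treated in Subsection~\ref{ss:converse}. Let $\alpha\in\MM^\circ(\cc)$. We first prove that $\End_\OO(A)=\OO$.

Suppose not. Endomorphism rings inject under specialization, and $\MM^\circ$ is constructible over $\qq$. So we may assume that $\alpha$ is algebraic. By Proposition~\ref{prop:endo} and Lemma~\ref{lem:norms}, there is a $\phi$ as above with
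\[
\log T\ll\log N+\log d+\log(h+2).
\]
By Propositions~\ref{prop:height} and \ref{prop:degree}, the last two terms are at most $\epsilon\log(NT)+C_\epsilon$ for every $\epsilon>0$. Hence $T\leq N^C$. Applying Proposition~\ref{prop:height} again with small $\epsilon$, we get $h\ll\log N$.

Let $s=k/N\in I$ be reduced. The endomorphism $N\phi$ extends to $J_N$. It preserves the de Rham lattices by Subsection~\ref{ss:integral}, and it has norm at most $NT$ at infinite places. By Lemma~\ref{lem:norms}, the matrix of $\phi$ on $H_s$ in the basis $x^j\omega$ has height $O(\log N)$. So $\phi$ has an eigenvector $\sum u_jx^j\omega$, with $u\in\bar\qq^r$ of height $O(\log N)$, whose eigenvalue differs from that of $\omega$. The two eigenvectors are orthogonal at every infinite place. In other words, for every embedding $\iota:\bar\qq\to\cc$, the point $(s,\iota u)$ lies in $\ZZ_{\iota\alpha,s}$, where
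\[
\ZZ_{\lambda,s}:=\Big\{(s,u)\ \Big|\ u\neq0,\ \sum u_jZ(x^j,1;s)=0\Big\}
\]
and $Z$ is formed at $\lambda\in\MM(\cc)$. This family, with $s\in I$, is definable by Subsection~\ref{ss:Z}.

Each $\lambda\in\MM^\circ(\cc)$ is admissible. Otherwise there is an irreducible $V\subseteq\cc\times\cc^r$ such that, for all $s$ in an interval, a dense subset of some component of the fibre $V_s$ lies in $\ZZ_{\lambda,s}$. A general curve section of $V$ meets every component of almost every fibre at a point with $u\neq0$. So one of its branches is a nonzero algebraic function $u(s)$ with $\sum u_j(s)Z(x^j,1;s)=0$. This contradicts Lemma~\ref{lem:indep}.

Theorem~\ref{thm:count} now bounds the number of reduced fractions $k/N\in I$ by $C_\epsilon N^\epsilon$. But there are $\gg\varphi(N)$ of them. So $\End_\OO(A)=\OO$ as soon as $N\geq N_0(n)$.

The Hodge group is connected and reductive, and it now acts irreducibly on each $H_s$. By Lemma~\ref{lem:lie} its derived group is the special unitary group. An isomorphism $H_s\cong H_{s'}$ of its representations with $s\neq s'$ would force $s'=1-s$. By Galois conjugation it would give $H_{1/N}\cong H_{1-1/N}$, which the Hodge types forbid. Hence $\End^0(A)=E$ and $\End(A)=\OO$.

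Finally, the image of the Hodge group under $\det_E$ is the Hodge group of $\det_EH_1(A,\qq)$, which depends only on $n$ and $N$. So all non-exceptional $f$ have the same Hodge group. They include a dense open set, by the first two sentences of the next proof, so this group is the generic one. Exceptional $f$ have additional endomorphisms, so they form the Hodge locus.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
The monodromy group of $f$ is transitive and generated by transpositions, so it is the symmetric group and $\FF$ is irreducible. If $[c]^*\FF\cong\FF$, then $c$ permutes the critical values and fixes their nonzero sum, so $c=1$. Thus $f$ is not exceptional, and $J_p=J_p^\nw$.
\end{proof}

\section{Arithmetic results}

The results of this section do not depend on the previous ones.

\begin{lem}\label{lem:mult}
Let $D=\zz+(-\frac1n,\frac1n)$, and let $N$ be large in terms of $n$. Suppose that $a$ is a unit modulo $N$ such that $k/N\in D\Leftrightarrow ak/N\in D$ for all units $k$. Then $a\equiv\pm1\pmod N$.
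\end{lem}

\begin{proof}
Take a sequence of counterexamples with $N\to\infty$. The points $(k/N,ak/N)$ miss an open subset of $(\rr/\zz)^2$. By Weyl's criterion, there is a fixed $(u,v)\neq0$ for which the mean of $e^{2\pi ik(u+va)/N}$ stays away from $0$ along a subsequence. This mean is a normalized Ramanujan sum. Its absolute value is at most $1/\varphi(m)$, where $m$ is the order of $u+va$ in $\zz/N\zz$. So $m$ is bounded.

Scaling $(u,v)$ and passing to a further subsequence, we may assume that $va=jN-u$, with $v>0$ and with $j$ constant modulo $v$. For $k\equiv1\pmod v$ we have
\[
\frac{ak}N\equiv\frac jv-\frac uv\cdot\frac kN\pmod 1.
\]
By inclusion--exclusion, the fractions $k/N$ with $k\equiv1\pmod v$ and $\gcd(k,N)=1$ become dense in $\rr$. So the preimage of $D$ under $s\mapsto(j-us)/v$ agrees with $D$ up to endpoints. Comparing lengths and centres of the intervals gives $u=\pm v$ and $v\mid j$. Hence $a\equiv\mp1$.
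\end{proof}

\begin{lem}\label{lem:L}
Let $L\supseteq E$ be a CM field with $[L:E]\leq r$ and absolute discriminant $D$. Let $\chi$ be its quadratic character over its real subfield. Then
\[
(L'/L)(1,\chi)\leq C\log D+C_\epsilon\rd(L)^\epsilon.
\]
\end{lem}

\begin{proof}
By the Hadamard factorization, the left side is at most $\sum_\rho\operatorname{Re}\frac1{1-\rho}+C\log D$, summed over the nontrivial zeros of $\zeta_L$. By \cite[Lemma 3]{St}, all zeros satisfy $|1-\rho|\geq1/(4\log D)$, except possibly one simple real zero $\beta$. Put $\sigma=1+1/\log D$. The other zeros contribute at most $25\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}$. This is $O(\log D)$, since $\zeta_L'(\sigma)<0$.

It remains to bound $1/(1-\beta)$ when $(1-\beta)\log D$ is small in terms of $r$. By the same lemma, $\beta$ is then at most a simple zero for every field considered below. Stark's theorem \cite[Theorem 3]{St} concerns a Galois extension whose top field has a simple real zero $\beta$. It states that the intermediate fields with this zero are those containing one fixed field, of degree at most $2$ over the base.

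Apply it to the Galois closure of $L/E$. We obtain a smallest field $K\supseteq E$ with $\zeta_K(\beta)=0$, and $[K:E]\leq2$. For any conjugate $K'$ of $K$, the theorem applied to $KK'/E$ gives $K'=K$. So $K/\qq$ is Galois. A third application shows that $\beta$ is a zero for a quadratic field, of discriminant at most $\rd(K)^2\leq\rd(L)^{2r}$ in absolute value. Siegel's theorem completes the proof.
\end{proof}

\begin{sect}\label{ss:count}
The last result is a variant of the theorems of Pila--Wilkie and Habegger--Pila \cite{PW,HP2}. Its constant is independent of the number field, because the hypothesis is imposed at many places at once.

Fix an o-minimal expansion of the real field and definable sets $\Lambda$, $X\subseteq\rr^e$ and $\ZZ\subseteq\Lambda\times X\times\cc^m$. Assume that the fibres $\ZZ_{\lambda,x}$ belong to a single constructible family of subsets of $\cc^m$. For an irreducible variety $V\subseteq\cc^m$ and $q\geq0$, put
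\[
X_q(\lambda,V):=\{x\in X\mid\dim_\cc(\ZZ_{\lambda,x}\cap V)=q\}.
\]
Call $\lambda$ \emph{admissible} if, for all $V$ and $q$, this set is finite or has real dimension less than $\dim_\cc V-q$.
\end{sect}

\begin{thm}\label{thm:count}
Let $\theta,\epsilon>0$. Let $K$ be a number field, $T\geq1$, and $(x_j,y_j)\in X\times K^m$ finitely many points, with the $x_j$ distinct and $h(y_j)\leq\log T$. Suppose that for a proportion at least $\theta$ of the embeddings $\iota:K\to\cc$, there is an admissible $\lambda_\iota$ such that $\iota y_j\in\ZZ_{\lambda_\iota,x_j}$ for all $j$. Then the number of points is at most $cT^\epsilon$, where $c$ depends only on $\ZZ$, $\theta$ and $\epsilon$.
\end{thm}

\begin{proof}
Call these embeddings good. The hypothesis is stable under extension of $K$. Let $V$ be a geometrically irreducible variety over $K$, of dimension $v$ and degree at most $\Delta$. We prove the following claim, with constants which may also depend on $\Delta$. Apart from $O(1)$ indices $j$, the $y_j$ on $V$ lie on $O(T^\epsilon)$ hypersurfaces of bounded degree not containing $V$. The theorem then follows by descending induction from $V=\mathbb A^m$, with $\epsilon/m$ in place of $\epsilon$.

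\emph{Step 1: finite strata.} The pairs $w=(\lambda,V')$ with $\dim V'=v$ and $\deg V'\leq\Delta$ form a definable family. A good embedding gives the pair $w_\iota=(\lambda_\iota,\iota V)$. The union of those $X_q(w)$ which are finite has bounded cardinality. If $v=0$, this proves the claim.

Let $v\geq1$, and let $D$ be a large integer to be fixed below. Let $l\geq D^v/v!$ be the dimension of the space of polynomials of degree at most $D$ on $V$. Discard $j$ if $x_j$ lies in a finite $X_q(w_\iota)$ for more than a proportion $1/(4l)$ of the good $\iota$. This removes $O_D(1)$ indices.

\emph{Step 2: parametrization.} Let $\nu(y)$ be the vector of all monomials of degree at most $D$. For $x\in X_q(w)$, the vectors $\nu(y)$ with $y\in\ZZ_{\lambda,x}\cap V'$ span a space of dimension at most $c_1D^q$, where $c_1$ is independent of $D$. Choose definably an orthonormal basis $B(w,x)$ of this space.

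Suppose that $X_q(w_\iota)$ is infinite, of dimension $\mu$. Then $1\leq\mu\leq e$ and $q+\mu\leq v-1$. So there is an integer $J\gg D^{1+1/e}$ with
\begin{equation}\label{eq:rank}
c_1D^qJ^\mu\leq l/2
\end{equation}
in all these cases. By the uniform parametrization theorem \cite[Section 5]{PW}, the bounded set $B(w,X_q(w))$ is covered by $O_D(1)$ definable maps from $(0,1)^\mu$ with derivatives up to order $J$ bounded by $1$. These maps depend definably on $w$.

Place the cubes for the different maps and the different $q$ at mutual distance at least $1$ in $\rr^{e+1}$. Choose definably a preimage $t(w,x)$ of $B(w,x)$ in the cubes for the relevant $q$. Where it is not yet defined, put $t=0$. The function $t$ is bounded in terms of $D$.

\emph{Step 3: one subdivision for most places.} The subgraphs of the coordinates of $w\mapsto t(w,x)$ form a definable family indexed by $x\in\rr^e$. Its shatter function is therefore $O_D(k^e)$ \cite{ADHMS}. By Haussler's packing lemma \cite{Ha}, \cite[Lemma 5.14]{Ma}, an $\eta$-separated subfamily has $O_D(\eta^{-e})$ members, for any probability measure.

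So for $0<\eta<1/(4l)$ the indices split into $O_D(\eta^{-e})$ classes with the following property. Within a class, the mean of $|t(w_\iota,x_j)-t(w_\iota,x_{j'})|$ over the good $\iota$ is at most $\eta$.

\emph{Step 4: determinants.} Take $l$ remaining points of $V$ in one class. By Markov's inequality and Step 1, for at least half of the good $\iota$ none of their $x_j$ lies in a finite $X_q(w_\iota)$, and their parameters $t(w_\iota,x_j)$ are within $4l\eta$ of the first one. These parameters then lie in one cube.

Expand $B$ at the first parameter, keeping the terms of order less than $J$. By \eqref{eq:rank}, the columns of the Taylor coefficients span a space of dimension at most $l/2$. Each $\nu(\iota y_j)$ lies within $O_D(\eta^J\|\nu(\iota y_j)\|)$ of this space. So every $l\times l$ minor of the matrix $(\nu(\iota y_j))_j$ is
\[
O_D\Big(\eta^{Jl/2}\prod_j\|\nu(\iota y_j)\|\Big).
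\]
Use the trivial bound at all other places. If some minor is nonzero, the product formula gives
\[
\tfrac14\theta Jl\log(1/\eta)\leq lD\log T+O_D(1).
\]
Fix $D$ so large that $\theta J\epsilon>4eD$, and take $\eta=c_2T^{-\epsilon/e}$ with $c_2$ small. Then all minors vanish. So each of the $O(T^\epsilon)$ classes lies on a hypersurface of degree at most $D$ not containing $V$. This proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e. Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part. \emph{Compositio Math.} 82 (1992).

\bibitem{AGHM} F. Andreatta, E. Goren, B. Howard and K. Madapusi Pera. Faltings heights of abelian varieties with complex multiplication. \emph{Ann. of Math.} 187 (2018).

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson and S. Starchenko. Vapnik--Chervonenkis density in some theories without the independence property, I. \emph{Trans. Amer. Math. Soc.} 368 (2016).

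\bibitem{BT} B. Bakker and J. Tsimerman. The Ax--Schanuel conjecture for variations of Hodge structures. \emph{Invent. Math.} 217 (2019).

\bibitem{BKU} G. Baldi, B. Klingler and E. Ullmo. On the distribution of the Hodge locus. \emph{Invent. Math.} 235 (2024).

\bibitem{Bl} D. Blasius. A $p$-adic property of Hodge classes on abelian varieties. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, 1994.

\bibitem{Bo} J.-B. Bost. Arakelov geometry on abelian varieties. Max-Planck-Institut Report 96-51, 1996. See also: P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres, \emph{Ast\'erisque} 237 (1996).

\bibitem{Bou} S. Boucksom. On the volume of a line bundle. \emph{Internat. J. Math.} 13 (2002).

\bibitem{CK} K. \v Cesnavi\v cius and T. Koshikawa. The $A_{\mathrm{inf}}$-cohomology in the semistable case. \emph{Compositio Math.} 155 (2019).

\bibitem{Co} P. Colmez. P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe. \emph{Ann. of Math.} 138 (1993).

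\bibitem{De1} P. Deligne. Hodge cycles on abelian varieties. In Lecture Notes in Math. 900, 1982.

\bibitem{De2} P. Deligne. Un th\'eor\`eme de finitude pour la monodromie. In \emph{Discrete groups in geometry and analysis}, Progr. Math. 67, 1987.

\bibitem{DO} G. Dill and N. Ottolini. On the Zilber--Pink conjecture for complex semiabelian varieties. arXiv:2612.22379.

\bibitem{DGH} V. Dimitrov, Z. Gao and P. Habegger. Uniformity in Mordell--Lang for curves. \emph{Ann. of Math.} 194 (2021).

\bibitem{GR} \'E. Gaudron and G. R\'emond. Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies. \emph{Comment. Math. Helv.} 89 (2014).

\bibitem{HP1} P. Habegger and J. Pila. Some unlikely intersections beyond Andr\'e--Oort. \emph{Compositio Math.} 148 (2012).

\bibitem{HP2} P. Habegger and J. Pila. O-minimality and certain atypical intersections. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

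\bibitem{Ha} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69 (1995).

\bibitem{La} R. Lazarsfeld. \emph{Positivity in algebraic geometry I}. Springer, 2004.

\bibitem{LS} F. Loeser and C. Sabbah. \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes. \emph{Comment. Math. Helv.} 66 (1991).

\bibitem{MW} D. Masser and G. W\"ustholz. Endomorphism estimates for abelian varieties. \emph{Math. Z.} 215 (1994).

\bibitem{Ma} J. Matou\v sek. \emph{Geometric discrepancy}. Springer, 1999.

\bibitem{Kum} \emph{Mordell--Weil groups over unramified abelian extensions of function fields}. Preprint, arXiv:2612.22835.

\bibitem{Na} M. Nakamaye. Seshadri constants on abelian varieties. \emph{Amer. J. Math.} 118 (1996).

\bibitem{OAI} OpenAI. Effective Zilber--Pink for mixed Shimura varieties. Preprint, December 2026.

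\bibitem{PST} J. Pila, A. Shankar and J. Tsimerman. Canonical heights on Shimura varieties and the Andr\'e--Oort conjecture. With an appendix by H. Esnault and M. Groechenig. arXiv:2109.08788.

\bibitem{PW} J. Pila and A. Wilkie. The rational points of a definable set. \emph{Duke Math. J.} 133 (2006).

\bibitem{Re} G. R\'emond. Propri\'et\'es de la hauteur de Faltings. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (2022).

\bibitem{St} H. Stark. Some effective cases of the Brauer--Siegel theorem. \emph{Invent. Math.} 23 (1974).

\bibitem{Ul} D. Ulmer. On Mordell--Weil groups of Jacobians over function fields. \emph{J. Inst. Math. Jussieu} 12 (2013).

\bibitem{WXY} H. Wang, J. Xue and C.-F. Yu. Fixed points and homology of superelliptic Jacobians. arXiv preprint, 2013.

\bibitem{XY} J. Xue and C.-F. Yu. Endomorphism algebras of factors of certain hypergeometric Jacobians. arXiv:1304.6202.

\bibitem{XZ} J. Xue and Yu. G. Zarhin. Hodge groups of certain superelliptic Jacobians. \emph{Math. Res. Lett.} 17 (2010).

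\bibitem{YZ} X. Yuan and S.-W. Zhang. On the averaged Colmez conjecture. \emph{Ann. of Math.} 187 (2018).

\bibitem{Z1} Yu. G. Zarhin. Endomorphism algebras of superelliptic Jacobians. In \emph{Geometric methods in algebra and number theory}, Progr. Math. 235, 2005.

\bibitem{Z2} Yu. G. Zarhin. Endomorphisms of superelliptic Jacobians. \emph{Math. Z.} 261 (2009).

\end{thebibliography}
\end{document}
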